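\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\newfont{\cyr}{wncyr10}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{Thm}{Theorem}
\renewcommand{\theThm}{\Alph{Thm}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\bQ}{{\mathbf Q}}
\newcommand{\bZ}{{\mathbf Z}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\fl}{{\mathfrak l}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\sha}{{\mbox{\cyr Sh}}}
\newcommand{\cyc}{{\mathrm{cyc}}}
\newcommand{\Vs}[1]{V^*\langle #1\rangle}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Sel}{Sel}
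\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rk}

\begin{document}
\title[Degenerate $p$-adic heights]{Degenerate $p$-adic heights on\\ restricted Selmer groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We reverse the Selmer conditions of a CM elliptic curve at a single pair of primes above $p$. We show that the $p$-adic height on the resulting group can vanish, even in the cyclotomic direction, and can stay degenerate throughout the anticyclotomic tower. The analogue for such groups of Rubin's variant of the $p$-adic Birch and Swinnerton-Dyer conjecture is therefore false.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Let $K$ be an imaginary quadratic field, and let $E/\bQ$ be an elliptic curve whose endomorphism ring over $K$ is the maximal order $O_K$. Fix a prime $p>3$ at which $E$ is good and ordinary, and write $pO_K=\fp\fp^*$.

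Suppose that $E(\bQ)$ has rank $r\geq1$. Rubin \cite{R} predicted that the Katz $p$-adic $L$-function vanishes to order $r-1$ at the conjugate of the Grossencharacter of $E$, which lies outside the range of interpolation. Agboola \cite{A1} (see also \cite{A2}) interpreted this prediction in terms of a \emph{restricted Selmer group}, in which the local conditions above $\fp$ and $\fp^*$ are reversed. Reversal lowers the rank by one, and Rubin's order of vanishing then expresses the non-degeneracy of a height pairing on what remains. Agboola constructed this pairing over finite extensions $F/K$, under a Leopoldt hypothesis, and conjectured that it is always non-degenerate \cite[\S4 and Remark 6.6]{A1}.

The usual argument for believing in such a conjecture is that a regulator has no reason to vanish. In this paper we show that for restricted Selmer groups there can be a reason. If $F\neq K$, the local conditions may be reversed one pair of primes at a time. The first reversal lowers the rank by one, exactly as in Rubin's setting, but the height pairing on the resulting group can be zero.

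To state our results, let $A/F$ be a quadratic twist of $E/F$, and let $V$ and $V^*$ be its rational $\fp$-adic and $\fp^*$-adic Tate modules. If $I$ is a set of places of $F$ above $p$, we write $\Sigma_I(F,V)$ and $\Sigma_I(F,V^*)$ for the Selmer groups whose local conditions are reversed at the places in $I$. We recover the usual Selmer groups when $I$ is empty, and those of \cite{A1} when $I$ contains every place above $p$. A $\bZ_p$-extension $F_\infty/F$, cut out by an additive character $\lambda$, gives a height pairing
$$
[\,,\,]_\lambda:\Sigma_I(F,V)\times\Sigma_I(F,V^*)\to\bQ_p .
$$
It also gives a characteristic power series $H_I(F_\infty/F)\in\bZ_p[[t]]$ of the dual restricted Selmer group over $F_\infty$. We take this series to be zero if that module is not torsion. The analogue of the conjectures of Rubin and Agboola is that the pairing is non-degenerate and that $\ord_{t=0}H_I(F_\infty/F)=\dim\Sigma_I(F,V^*)$.

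\begin{Thm}\label{T:A}
For every $E$ and $p$ as above, there are infinitely many extensions $F/K$ of degree four, each with a quadratic twist $A/F$ of $E$ and a pair $I=\{v,v^*\}$ of places $v\mid\fp$, $v^*\mid\fp^*$, such that the following hold.

(a) The prime $p$ splits completely in $F$, the $O_K$-rank of $A(F)$ is two, and $\sha(A/F)[p^\infty]$ is finite.

(b) The spaces $\Sigma_I(F,V)$ and $\Sigma_I(F,V^*)$ are one-dimensional, and they lie in $A(F)\otimes\bQ_p$.

(c) For every $\bZ_p$-extension $K_\infty/K$, the height pairing between these two spaces attached to $FK_\infty/F$ is zero, and $t^2$ divides $H_I(FK_\infty/F)$.
\end{Thm}

Part (c) includes the $\bZ_p$-extension unramified outside $\fp^*$, which is the one used in \cite{A1}, and the cyclotomic one. It should be compared with Bertrand's non-vanishing theorem \cite{Be} for the $p$-adic height of a point on a CM elliptic curve.

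For the usual Selmer group, when the anticyclotomic corank is one, cyclotomic heights are generically non-zero in the anticyclotomic tower (see \cite{AH} with its appendix by Rubin, and \cite{BuD}). Even this weaker statement fails for the groups of Theorem \ref{T:A}.

\begin{Thm}\label{T:B}
The triples $(F,A,I)$ of Theorem \ref{T:A} may be chosen to have the following further property. Let $F_n$ be the compositum of $F$ with the $n$-th layer of the anticyclotomic $\bZ_p$-extension of $K$. Then
$$
\dim\Sigma_I(F_n,V)=\dim\Sigma_I(F_n,V^*)=p^n+O(1),
$$
but the rank of the cyclotomic height pairing between these spaces is bounded independently of $n$. Moreover, if $F_n^{\cyc}$ is the cyclotomic $\bZ_p$-extension of $F_n$, then
$$
\ord_{t=0}H_I(F_n^{\cyc}/F_n)\geq 2p^n-O(1).
$$
\end{Thm}

Both theorems are unconditional. They come from an automorphism of order four which turns the symmetric height pairing into an alternating one. In the cyclotomic direction this mechanism works in every positive rank.

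\begin{Thm}\label{T:C}
Let $L\supseteq K$ be a number field with an automorphism $\tau$ of order four that is non-trivial on $K$. Let $F$ be the fixed field of $\tau^2$, and let $A$ be the twist of $E$ by $L/F$. Suppose that $A(F)$ has $O_K$-rank $r\geq1$ and that $\sha(A/F)[p^\infty]$ is finite. Let $v\mid\fp$ satisfy $F_v=\bQ_p$, and set $I=\{v,\tau v\}$. Then $\Sigma_I(F,V)$ and $\Sigma_I(F,V^*)$ have dimension $r-1$, the cyclotomic height pairing between them is degenerate, and
$$
\ord_{t=0}H_I(F^{\cyc}/F)\geq r .
$$
\end{Thm}

These results fall short of deciding the conjectures of Rubin and Agboola themselves. Those conjectures concern reversal at all places above $p$, and we neither prove nor disprove them. Our results concern algebraic characteristic series, and say nothing about the Katz $p$-adic $L$-function (see Remark \ref{R:limits}).

Degeneracy forced by Galois symmetry is known in other settings. It occurs for anticyclotomic heights \cite{BD}, and for classical Iwasawa modules over non-cyclotomic $\bZ_p$-extensions \cite{Ki}. Here it occurs in the cyclotomic direction, where for the usual Selmer group non-degeneracy is conjectured by Schneider \cite{S}. Our pairing is a special case of that of Nekov\'a\v{r} \cite[\S11.1]{N1}. The lifting argument of Proposition \ref{P:lift} is a version of a parity argument familiar from \cite{N1} and \cite{MR}.

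The paper is arranged as follows. Section \ref{S:selmer} defines the Selmer groups and gives a control lemma. Section \ref{S:height} describes the height pairing by cochains and relates it to the order of vanishing of $H_I$. Section \ref{S:fields} constructs the fields that we use. Theorems \ref{T:A}, \ref{T:B} and \ref{T:C} are proved in Sections \ref{S:A}, \ref{S:B} and \ref{S:C} respectively.
\medskip

\noindent{\bf Notation and conventions.}
We write $K=\bQ(\sqrt{-D})$. The field $F$ is a finite extension of $K$, and $A/F$ is a quadratic twist of $E$. The action of $O_K$ on the Lie algebra of $A$ is given by the inclusion $K\subseteq F$. The rational $p$-adic Tate module is $V_pA=V\oplus V^*$, and $W^*:=A[\fp^{*\infty}]$. We write $e$ for the Weil pairing, which is alternating and identifies $V^*$ with $\Hom(V,\bQ_p(1))$.

We let $S$ be the set of places of $F$ above a finite set of places of $\bQ$. We choose it to contain the places above $p\infty$, the places of bad reduction of $A$, and those that ramify in any finite extension under discussion. We write $G_S$ for the Galois group of the maximal extension of $F$ unramified outside $S$. Cohomology is continuous, and archimedean places play no role because $p$ is odd. The localisation of a class or cochain $x$ at a place $u$ is written $x_u$, and $\langle\,,\,\rangle_u$ is the local Tate pairing. Dimensions are taken over $\bQ_p$.

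\section{Selmer groups}\label{S:selmer}

An elliptic curve has finite torsion over any non-archimedean local field. Local duality and the Euler characteristic formula therefore give the following, for $U\in\{V,V^*\}$ and each finite place $u$:
\begin{equation}\label{E:local}
H^0(F_u,U)=H^2(F_u,U)=0,\qquad
\dim H^1(F_u,U)=\begin{cases}[F_u:\bQ_p]&u\mid p,\\0&u\nmid p.\end{cases}
\end{equation}
For $u\mid p$, the logarithm identifies the image of the Kummer map in $H^1(F_u,V_pA)$ with the Lie algebra of $A/F_u$, compatibly with the action of $O_K$. This image is thus $H^1(F_u,V)$ if $u\mid\fp$, and $H^1(F_u,V^*)$ if $u\mid\fp^*$. In particular, let $P\in A(F)$ have infinite order. Then the $V$-component of its Kummer class is non-zero at every place above $\fp$, and the $V^*$-component is non-zero at every place above $\fp^*$.

\begin{definition}
For a set $I$ of places of $F$ above $p$, put
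$$
\Phi_I:=\{u\mid\fp: u\notin I\}\cup\{u\mid\fp^*:u\in I\},
$$
and let $\Phi_I^*$ be the set of the remaining places above $p$. We define
\begin{align*}
\Sigma_I(F,V)&:=\{x\in H^1(G_S,V): x_u=0\text{ for all }u\in S\setminus\Phi_I\},\\
\Sigma_I(F,V^*)&:=\{y\in H^1(G_S,V^*): y_u=0\text{ for all }u\in S\setminus\Phi^*_I\}.
\end{align*}
We use the second set of conditions also for $W^*$, and for the twists of $V^*$ and $W^*$ introduced below. Over an extension of $F$, the set $I$ is replaced by the set of places above it. For $I=\emptyset$ these are the usual Selmer groups, and we write $\Sel$ in place of $\Sigma_I$.
\end{definition}

\begin{lemma}\label{L:flip}
Suppose that $A(F)$ is infinite, and let $I=\{v,v^*\}$ with $v\mid\fp$, $v^*\mid\fp^*$ and $F_v=F_{v^*}=\bQ_p$. Then
\begin{align*}
\Sigma_I(F,V)&=\Ker[\Sel(F,V)\to H^1(F_v,V)],\\
\Sigma_I(F,V^*)&=\Ker[\Sel(F,V^*)\to H^1(F_{v^*},V^*)],
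\end{align*}
and both kernels have codimension one.
\end{lemma}

\begin{proof}
Let $x\in\Sigma_I(F,V)$, and let $y\in\Sel(F,V^*)$ come from a point of infinite order. At every place of $S$ other than $v^*$, one of $x$ and $y$ is locally trivial. Global reciprocity gives $\langle x_{v^*},y_{v^*}\rangle_{v^*}=0$. This is a perfect pairing of lines and $y_{v^*}\neq0$, so $x_{v^*}=0$. Hence $x\in\Sel(F,V)$, and the first equality follows. The second is proved in the same way. Both localisation maps are non-zero and have one-dimensional targets.
\end{proof}

Now let $F_\infty/F$ be a $\bZ_p$-extension with layers $F_n$, cut out by a surjection $\lambda:G_S\to\bZ_p$. Use $\lambda$ to identify $\Lambda:=\bZ_p[[\Gal(F_\infty/F)]]$ with $\bZ_p[[t]]$, and put $\omega_n:=(1+t)^{p^n}-1$. Let $X_I$ be the Pontryagin dual of $\varinjlim\Sigma_I(F_n,W^*)$. It is a finitely generated $\Lambda$-module, and $H_I(F_\infty/F)$ denotes a characteristic power series of it, with the convention made in the introduction. For $j\geq1$ we set
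$$
R_j:=\bQ_p[t]/(t^j),\qquad \Vs{j}:=V^*\otimes R_j,
$$
where $g\in G_S$ acts on $R_j$ by $(1+t)^{\lambda(g)}$. The vanishing statements in \eqref{E:local} hold for $\Vs{j}$ too, by induction on $j$.

\begin{lemma}\label{L:control}
(a) The space $(X_I/\omega_nX_I)\otimes\bQ_p$ is $\Gal(F_n/F)$-equivariantly dual to $\Sigma_I(F_n,V^*)$.

(b) We have $\rk_{\bZ_p}X_I/t^jX_I=\dim\Sigma_I(F,\Vs{j})$.
\end{lemma}

\begin{proof}
Put $\cW:=\Hom_{\mathrm{cts}}(\Lambda,W^*)$. By Shapiro's lemma, $X_I$ is dual to $\Sigma_I(F,\cW)$. Let $f$ be $\omega_n$ or $t^j$, and let $G$ be $G_S$ or the absolute Galois group of some $F_u$ with $u\in S$ finite. Multiplication by $f$ is surjective on $\cW$, so there is an exact sequence
$$
0\to \cW^G/f\cW^G\to H^1(G,\cW[f])\to H^1(G,\cW)[f]\to0 .
$$
The group $\cW^G[f]$ is finite, because $A$ has finite torsion over number fields and non-archimedean local fields. Hence the dual of $\cW^G$ is a torsion $\Lambda$-module whose characteristic ideal is prime to $f$, and so $\cW^G/f\cW^G$ is finite. The snake lemma now shows that
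$$
\Sigma_I(F,\cW[f])\to\Sigma_I(F,\cW)[f]
$$
has finite kernel and cokernel. Passing to rational Tate modules gives both assertions. In (b) the sign of $\lambda$ is immaterial, since $1+t\mapsto(1+t)^{-1}$ defines an automorphism of $R_j$.
\end{proof}

\section{The $p$-adic height pairing}\label{S:height}

Call two classes $x,y\in H^1(G_S,V_pA)$ \emph{disjoint} if at each $u\in S$ at least one of them is locally trivial. Every class in $\Sigma_I(F,V)$ is disjoint from every class in $\Sigma_I(F,V^*)$. We define the height for all disjoint pairs at once, so that it visibly does not depend on $I$.

Represent $x$ and $y$ by cocycles, and form cup products using $e$. The class of $x\cup y$ is locally trivial at all places of $S$. By class field theory $H^2(G_S,\bQ_p(1))$ injects into the sum of its localisations at these places. Hence $x\cup y=d\xi$ for a $1$-cochain $\xi$ on $G_S$. For $u\in S$ put
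\begin{equation}\label{E:eta}
\eta_u:=\begin{cases}\xi_u-a_u\cup y_u&\text{if }x_u=da_u,\\
\xi_u+x_u\cup b_u&\text{if }y_u=db_u.\end{cases}
\end{equation}
The elements $a_u,b_u\in V_pA$ are unique when they exist, by \eqref{E:local}. Each $\eta_u$ is a cocycle with values in $\bQ_p(1)$. When both formulas apply, they differ by $d(a_u\cup b_u)$.

\begin{definition}
For a continuous homomorphism $\lambda:G_S\to\bQ_p$, set
$$
[x,y]_\lambda:=\sum_{u\in S}\inv_u(\lambda_u\cup\eta_u).
$$
We write $[\,,\,]_{\cyc}$ when $\lambda$ cuts out the cyclotomic $\bZ_p$-extension.
\end{definition}

This is independent of $\xi$, by global reciprocity. If $x$ is changed by $d\alpha$, we may add $\alpha\cup y$ to $\xi$, and the classes of the $\eta_u$ do not change. Similarly, if $y$ is changed by $d\beta$, we may subtract $x\cup\beta$ from $\xi$. So the pairing is well defined. It is bilinear on each product $\Sigma_I(F,V)\times\Sigma_I(F,V^*)$, and restriction to a finite extension multiplies it by the degree.

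\begin{lemma}\label{L:sym}
If $x$ and $y$ are disjoint, then $[x,y]_\lambda=[y,x]_\lambda$.
\end{lemma}

\begin{proof}
Put $\kappa(g):=e(x(g),y(g))$. The cocycle relations give
$$
(d\kappa)(g,h)=-e(x(g),gy(h))-e(gx(h),y(g)).
$$
As $e$ is alternating, this says that $d\kappa=y\cup x-x\cup y$. We may therefore use $\xi+\kappa$ to compute $[y,x]_\lambda$. If $x_u=da_u$, the corresponding local cocycle sends $g$ to
$$
\xi(g)+e(ga_u-a_u,y(g))+e(y(g),ga_u)=\xi(g)-e(a_u,y(g))=\eta_u(g).
$$
The case $y_u=db_u$ follows by exchanging the roles of $x$ and $y$.
\end{proof}

The next result is the standard link between heights and orders of vanishing.

\begin{proposition}\label{P:order}
Let $\lambda$ cut out $F_\infty/F$, and let $N\subseteq\Sigma_I(F,V^*)$ be the subspace orthogonal to $\Sigma_I(F,V)$ under $[\,,\,]_\lambda$. Then
$$
\ord_{t=0}H_I(F_\infty/F)\geq\dim\Sigma_I(F,V^*)+\dim N .
$$
\end{proposition}

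\begin{proof}
For $J\subseteq S$ and a $G_S$-module $U$, let $H^i_J(U)$ be the cohomology of
$$
\mathrm{Cone}\Bigl(C^\bullet(G_S,U)\to\bigoplus_{u\in J}C^\bullet(F_u,U)\Bigr)[-1].
$$
Write $\Phi=\Phi_I$. By \eqref{E:local} we have $H^1_{S\setminus\Phi}(V)=\Sigma_I(F,V)$ and $H^1_\Phi(\Vs{j})=\Sigma_I(F,\Vs{j})$. Poitou--Tate duality, in the form \cite[Theorem 6.3.4]{N1}, says that the cup product
$$
H^1_{S\setminus\Phi}(V)\times H^2_\Phi(V^*)\to H^3_S(\bQ_p(1))\simeq\bQ_p
$$
is perfect. The sequence $0\to V^*\xrightarrow{t}\Vs{2}\to V^*\to0$ gives an exact sequence
\begin{equation}\label{E:bock}
0\to\Sigma_I(F,V^*)\to\Sigma_I(F,\Vs{2})\to\Sigma_I(F,V^*)\xrightarrow{\beta}H^2_\Phi(V^*),
\end{equation}
in which $\beta$ is, up to sign, cup product with $\lambda$.

Let $x\in\Sigma_I(F,V)$ and $y\in\Sigma_I(F,V^*)$. The class $x\cup y\in H^2_S(\bQ_p(1))$ is represented by the cocycle $x\cup y$, together with its local trivialisations $a_u\cup y_u$ for $u\notin\Phi$ and $-x_u\cup b_u$ for $u\in\Phi$. Subtracting the coboundary of $\xi$ shows that, up to sign, it is the image of $(\eta_u)\in\bigoplus_{u\in S}H^1(F_u,\bQ_p(1))$. Hence $x\cup\beta(y)=\pm[x,y]_\lambda$, and so $\Ker\beta=N$.

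Lemma \ref{L:control}(b) and \eqref{E:bock} now give
$$
\rk_{\bZ_p}X_I/t^2X_I=\dim\Sigma_I(F,V^*)+\dim N.
$$
By the structure theory of $\Lambda$-modules, the left-hand side is at most $\ord_{t=0}H_I(F_\infty/F)$.
\end{proof}

Suppose now that $A$ is the twist of $E$ by a quadratic extension $L/F$, and let $z$ generate $\Gal(L/F)$. Restriction identifies the cohomology of $V_pA$ over $F$ with the part of the cohomology of $V_pE$ over $L$ on which $z=-1$. Since $E$ is defined over $\bQ$, every automorphism $g$ of $L$ that commutes with $z$ acts on this part. It preserves the $V$- and $V^*$-components if it is trivial on $K$, and exchanges them otherwise. Computing the pairing over $L$, we see by transport of structure that
\begin{equation}\label{E:equiv}
[gx,gy]_\lambda=[x,y]_\lambda\qquad\text{whenever $g$ fixes the restriction of $\lambda$ to $L$.}
\end{equation}
The condition holds for all such $g$ if $\lambda$ is cyclotomic. It also holds if $\lambda$ is restricted from $K$ and $g$ is trivial on $K$.

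\begin{proposition}\label{P:alt}
Let $\tau$ be an automorphism of $L$ that is non-trivial on $K$ and satisfies $\tau^2=z$. Suppose that $\tau I=I$. Then $\tau$ exchanges $\Sigma_I(F,V)$ and $\Sigma_I(F,V^*)$, and
$$
B(y,y'):=[\tau y,y']_{\cyc}
$$
is an alternating form on $\Sigma_I(F,V^*)$.
\end{proposition}

\begin{proof}
The first assertion holds because $\tau\Phi_I=\Phi_I^*$. By \eqref{E:equiv} and Lemma \ref{L:sym},
$$
[\tau y',y]_{\cyc}=[\tau^2y',\tau y]_{\cyc}=-[y',\tau y]_{\cyc}=-[\tau y,y']_{\cyc}.
$$
Thus $B(y',y)=-B(y,y')$.
\end{proof}

\section{Twists of rank one over real quadratic fields}\label{S:fields}

Let $k$ be any real quadratic field in which $p$ and all primes of bad reduction of $E$ split. Write $\delta\mapsto\delta'$ for its non-trivial automorphism. For $\delta\in k^\times$, let $\chi_\delta$ be the character of $k(\sqrt\delta)/k$, let $E^\delta/k$ be the corresponding twist, and let $w(\delta)$ be its root number. Since $k\neq K$, the curve $E/k$ corresponds to a cuspidal Hilbert eigenform. We use the following two results.

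\begin{theorem}[{Friedberg--Hoffstein \cite[Theorem B]{FH}}]\label{T:FH}
Prescribe the class of $\delta$ in $k_u^\times/k_u^{\times2}$ at finitely many places $u$. Suppose that all $\delta$ with these local classes have the same root number $w$. Then infinitely many of them, distinct modulo squares, satisfy $\ord_{s=1}L(E^\delta/k,s)=(1-w)/2$.
\end{theorem}

\begin{theorem}[Gross--Zagier--Kolyvagin over $k$]\label{T:GZK}
Let $k_1\neq kK$ be a totally imaginary quadratic extension of $k$. If $L(E^\delta/k_1,s)$ has a simple zero at $s=1$, then $E^\delta(k_1)$ has rank one and $\sha(E^\delta/k_1)$ is finite.
\end{theorem}

The second statement combines two theorems. The formula of Yuan, Zhang and Zhang \cite[Theorem 1.2]{YZZ} gives a Heegner point of infinite order, and Nekov\'a\v{r}'s theorem \cite[Theorem 3.2]{N2} then gives the conclusion. The latter requires that the curve does not acquire complex multiplication over $k_1$, which is our condition $k_1\neq kK$.

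Fix an odd prime $\ell\neq p$ of good reduction for $E$ that splits in $k$, say $\ell O_k=\fl\fl'$. We call $\delta\in k^\times$ \emph{admissible} if it has odd valuation at $\fl$ and is a local square at $\fl'$ and at both places above $p$.

\begin{proposition}\label{P:delta}
There is an admissible $\delta$ such that $E^\delta(k)$ has rank one and $\sha(E^\delta/k)[p^\infty]$ is finite.
\end{proposition}

\begin{proof}
At a finite place $u$ where $E$ has good reduction, the local root number of $E^\delta$ is $\chi_{\delta,u}(-1)$. At a real place it is $-1$. So if $\delta$ is a square at all bad places of $E/k$, the product formula gives $w(\delta)=w(1)\cdot\mathrm{sign}(\delta\delta')$. We choose the signs of $\delta$ and $\delta'$ to make this $-1$. Theorem \ref{T:FH} then provides an admissible $\delta_1$, which is a square at all bad places, such that $L(E^{\delta_1}/k,s)$ has a simple zero at $s=1$.

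Since $K$ is imaginary, there is a prime $q$ at which the Hilbert symbol $(-1,-D)_q$ equals $-1$. This prime ramifies in $K$, so it is a bad prime for $E$, and hence $qO_k=\fq\fq'$. Consider the totally negative $\theta\in k^\times$ that lie in $-Dk_\fq^{\times2}$ and are squares at all other bad places and at all places above $p\ell$.

The curves $E$ and $E^{-D}$ are isogenous over $\bQ$. Hence $E^{\delta_1}$ and $E^{\delta_1\theta}$ have the same local root numbers at all bad places of $E$. It follows that
$$
\frac{w(\delta_1\theta)}{w(\delta_1)}=\prod_{u\text{ good}}\chi_{\theta,u}(-1)
=\chi_{\theta,\fq}(-1)\prod_{u\mid\infty}\chi_{\theta,u}(-1)=-1 .
$$
By Theorem \ref{T:FH} we may choose such a $\theta$ with $L(E^{\delta_1\theta}/k,1)\neq0$.

Put $k_1=k(\sqrt\theta)$. Then $k_1\neq kK$, because $\fq'$ splits in $k_1$ and ramifies in $kK$. Theorem \ref{T:GZK} therefore applies to $E^{\delta_1}/k_1$. So one of $E^{\delta_1}$ and $E^{\delta_1\theta}$ has rank one over $k$, and both have finite $p$-primary Tate--Shafarevich group. Both $\delta_1$ and $\delta_1\theta$ are admissible.
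\end{proof}

Fix $\delta$ as in Proposition \ref{P:delta}. Until the end of Section \ref{S:B} we set
$$
M:=k(\sqrt\delta,\sqrt{\delta'}),\qquad L:=KM,\qquad F:=kK(\sqrt{\delta\delta'}),\qquad A:=E^\delta/F .
$$
The rational number $\delta\delta'$ has odd valuation at $\ell$. Hence $M/\bQ$ is dihedral of degree eight, and its two quadratic subfields other than $k$ are ramified at $\ell$. As $\ell$ is unramified in $K$, we have $M\cap K=\bQ$. Thus $[F:K]=4$ and $L=F(\sqrt\delta)$. The prime $p$ splits completely in $L$.

Define $\sigma,\rho\in\Gal(L/K)$ by
$$
\sigma:(\sqrt\delta,\sqrt{\delta'})\mapsto(\sqrt{\delta'},-\sqrt\delta),\qquad
\rho:(\sqrt\delta,\sqrt{\delta'})\mapsto(\sqrt\delta,-\sqrt{\delta'}).
$$
Let $\tau$ be the automorphism of $L$ that equals $\sigma$ on $M$ and is non-trivial on $K$. Then $z=\sigma^2=\tau^2$ is central and generates $\Gal(L/F)$. Choose any place $v\mid\fp$ of $F$, and put
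$$
v^*:=\tau v,\qquad I:=\{v,v^*\}.
$$
The set $I$ is stable under $\tau$.

Let $P_1\in E^\delta(k)$ have infinite order. We view it as a point of $E(k(\sqrt\delta))$ with $zP_1=-P_1$, and set $P_2:=\sigma P_1$. Then
\begin{equation}\label{E:action}
\sigma P_2=-P_1,\qquad \rho P_1=P_1,\qquad \rho P_2=-P_2,\qquad \tau P_i=\sigma P_i .
\end{equation}
Write $x_i\in\Sel(F,V)$ and $y_i\in\Sel(F,V^*)$ for the components of the Kummer class of $P_i\in A(F)$.

\begin{corollary}\label{C:basis}
The $O_K$-rank of $A(F)$ is two, and $\sha(A/F)[p^\infty]$ is finite. The classes $x_1,x_2$ form a basis of $\Sel(F,V)$, and $y_1,y_2$ form a basis of $\Sel(F,V^*)$.
\end{corollary}

\begin{proof}
Decompose the rational Mordell--Weil and Selmer groups of $A/F$ under $\Gal(F/k)\simeq(\bZ/2\bZ)^2$. The four summands are the corresponding groups over $k$ of the twists of $E$ by $\delta$, $\delta'$, $-D\delta$ and $-D\delta'$. The second twist is the conjugate of the first, and the last two are isogenous to the first two. So all four have Mordell--Weil rank and $p$-Selmer corank equal to one. This proves the first assertion, and shows that $\Sel(F,V)$ and $\Sel(F,V^*)$ are two-dimensional. The classes $x_1,x_2$ are non-zero and have different eigenvalues under $\rho$, and the same is true of $y_1,y_2$.
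\end{proof}

\section{Proof of Theorem \ref{T:A}}\label{S:A}

We use the triple $(F,A,I)$ just constructed. There are infinitely many choices of $k$, and hence infinitely many fields $F$. Part (a) has already been proved, and part (b) follows from Corollary \ref{C:basis} and Lemma \ref{L:flip}.

Let $\lambda$ cut out a $\bZ_p$-extension $K_\infty/K$. We apply \eqref{E:equiv} and \eqref{E:action}, first with $g=\rho$ and then with $g=\sigma$. This gives
$$
[x_1,y_2]_\lambda=[x_2,y_1]_\lambda=0,\qquad [x_1,y_1]_\lambda=[x_2,y_2]_\lambda=:h .
$$
By Lemma \ref{L:flip}, the line $\Sigma_I(F,V)$ has a generator $x=ax_1+bx_2$ with $a,b\in\bQ_p$. By Proposition \ref{P:alt} and \eqref{E:action}, the line $\Sigma_I(F,V^*)$ is generated by $\tau x=ay_2-by_1$. The height of a disjoint pair does not depend on $I$, so we may compute it using bilinearity on $\Sel(F,V)\times\Sel(F,V^*)$. We find that
$$
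[x,\tau x]_\lambda=-abh+abh=0 .
$$
Proposition \ref{P:order} now gives $\ord_{t=0}H_I(FK_\infty/F)\geq2$. This proves (c). \qed

\section{Proof of Theorem \ref{T:B}}\label{S:B}

In this section $K_\infty/K$ is the anticyclotomic $\bZ_p$-extension, with layers $K_n$, and $F_n=FK_n$. The modules $\Vs{j}$ and $X_I$ are formed using a character $\lambda$ that cuts out $K_\infty$. The main step is to show that $X_I$ has $\Lambda$-rank one.

Put $F':=kK$, and let $c$ generate $\Gal(F'/k)$. The curve $A=E^\delta$ is defined over $k$, and the classes $x_1$ and $y_1$ are defined over $F'$. The argument of Corollary \ref{C:basis} shows that $\Sel(F',V)=\bQ_px_1$, and we have $cy_1=x_1$.

\begin{proposition}\label{P:lift}
For every $j\geq1$, the class $y_1$ lifts to $\Sel(F',\Vs{j})$.
\end{proposition}

\begin{proof}
We work over $F'$ throughout. By \eqref{E:local} and Poitou--Tate duality, $H^2(G_S,V^*)$ is dual to the space of everywhere locally trivial classes in $\Sel(F',V)$. This space is zero, since $x_1$ is non-zero above $\fp$. Hence each map $H^1(G_S,\Vs{j+1})\to H^1(G_S,\Vs{j})$ is surjective.

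Suppose that $y_1$ has been lifted to $\Sel(F',\Vs{j})$, and lift further to a class $\tilde y\in H^1(G_S,\Vs{j+1})$. For $u\mid\fp$ the class $\tilde y_u$ vanishes modulo $t^j$. So $\tilde y_u=t^jw_u$ with $w_u\in H^1(F'_u,V^*)$.

Since $c$ sends $\lambda$ to $-\lambda$, the class $c\tilde y$ has coefficients in $V\otimes R_{j+1}$, with Galois acting on $R_{j+1}$ by $(1+t)^{-\lambda}$. The Weil pairing therefore gives $R_{j+1}$-bilinear local pairings between $c\tilde y$ and $\tilde y$. They are symmetric, because the cup product on $H^1$ and the Weil pairing are both skew-symmetric. Transport of structure by $c$ then shows that the terms at $u$ and at $cu$ in the global reciprocity law are equal. Thus
$$
0=\sum_{u\mid p}\langle(c\tilde y)_u,\tilde y_u\rangle_u
=2t^j\sum_{u\mid\fp}\langle x_{1,u},w_u\rangle_u .
$$
So $(w_u)$ is orthogonal to $\Sel(F',V)$. The Poitou--Tate sequence
$$
H^1(G_S,V^*)\to\bigoplus_{u\mid\fp}H^1(F'_u,V^*)\to\Hom(\Sel(F',V),\bQ_p)
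$$
is exact, so $(w_u)$ comes from a global class $w$. Then $\tilde y-t^jw$ lies in $\Sel(F',\Vs{j+1})$ and lifts $y_1$.
\end{proof}

\begin{corollary}\label{C:rank}
The $\Lambda$-module $X_I$ attached to $FK_\infty/F$ has rank one.
\end{corollary}

\begin{proof}
By Lemma \ref{L:control}(b) and Theorem \ref{T:A}(b), $X_I/tX_I$ has $\bZ_p$-rank one. So $X_I$ has $\Lambda$-rank at most one.

Fix $j\geq1$. Restricting the class of Proposition \ref{P:lift} to $F$ gives a lift $\tilde y_1\in\Sel(F,\Vs{j})$ of $y_1$. As $\sigma$ is trivial on $K$, it acts on this group, and $\tilde y_2:=\sigma\tilde y_1$ lifts $y_2$.

By \eqref{E:local}, the quotient of $H^1(F_{v^*},\Vs{j})$ by $t$ is the line $H^1(F_{v^*},V^*)$, which is generated by $y_{1,v^*}$. By Nakayama's lemma there is an $f\in R_j$ such that $\tilde y:=\tilde y_2-f\tilde y_1$ is trivial at $v^*$. Then $\tilde y\in\Sigma_I(F,\Vs{j})$.

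The class $t^{j-1}\tilde y$ is the image of $y_2-f(0)y_1\neq0$ under the map on $H^1$ induced by $t^{j-1}:V^*\to\Vs{j}$. This map is injective, because the quotient of $\Vs{j}$ by $t^{j-1}$ has no Galois invariants. Hence $\tilde y$ generates a free $R_j$-module. Lemma \ref{L:control}(b) gives $\rk_{\bZ_p}X_I/t^jX_I\geq j$ for every $j$, so $X_I$ is not torsion.
\end{proof}

{\it Proof of Theorem \ref{T:B}.}
Put $Y_n:=\Sigma_I(F_n,V^*)\otimes\overline{\bQ}_p$, and write $Y_n^\chi$ for its eigenspace for a character $\chi$ of $\Gal(F_n/F)$. We use Corollary \ref{C:rank}, Lemma \ref{L:control}(a) and the structure theory of $\Lambda$-modules. They show that $\dim Y_n^\chi=1$ for all $\chi$ outside a finite set that does not depend on $n$. They also show that the remaining eigenspaces have total dimension at most a constant $C$. In particular $\dim Y_n=p^n+O(1)$.

The extension $K_n/\bQ$ is dihedral of degree $2p^n$, so $K_n\cap M=\bQ$. Extend $\tau$ to $MK_n$ by letting it act on $K_n$ as a complex conjugation. Then $\tau^2$ generates $\Gal(MK_n/F_n)$, and Proposition \ref{P:alt} applies over $F_n$. It gives $\dim\Sigma_I(F_n,V)=\dim\Sigma_I(F_n,V^*)$. It also gives an alternating form $B$ on $Y_n$ whose rank is that of the cyclotomic height pairing.

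Let $\gamma\in\Gal(MK_n/L)\simeq\Gal(F_n/F)$. Then $\tau\gamma=\gamma^{-1}\tau$, so \eqref{E:equiv} gives
$$
B(\gamma y,y')=[\gamma^{-1}\tau y,y']_{\cyc}=[\tau y,\gamma y']_{\cyc}=B(y,\gamma y').
$$
Distinct eigenspaces $Y_n^\chi$ are therefore orthogonal under $B$. Since $B$ is alternating, every one-dimensional eigenspace lies in its radical. Hence $B$ has rank at most $C$. Finally, Proposition \ref{P:order} gives
$$
\ord_{t=0}H_I(F_n^{\cyc}/F_n)\geq2\dim Y_n-C=2p^n+O(1).
$$
This finishes the proof. \qed

\section{Proof of Theorem \ref{T:C}}\label{S:C}

Let $L$, $\tau$, $F$, $A$ and $I$ now be as in Theorem \ref{T:C}. The automorphism $\tau$ acts conjugate-linearly on the $K$-vector space $A(F)\otimes\bQ$, with square $-1$. If $T$ is its matrix in some $K$-basis, then $T\overline{T}=-1$. Hence $(-1)^r=N_{K/\bQ}(\det T)>0$, and so $r$ is even.

As $\sha(A/F)[p^\infty]$ is finite, $\Sel(F,V)$ and $\Sel(F,V^*)$ have dimension $r$. By Lemma \ref{L:flip}, the spaces $\Sigma_I(F,V)$ and $\Sigma_I(F,V^*)$ have the odd dimension $r-1$. The alternating form of Proposition \ref{P:alt} therefore has a non-zero radical, which means that the cyclotomic height pairing is degenerate. Proposition \ref{P:order} gives $\ord_{t=0}H_I(F^{\cyc}/F)\geq(r-1)+1=r$. \qed

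\begin{remark}\label{R:limits}
(a) The argument does not reach the groups of \cite{A1}. Indeed, the fixed field of $\tau$ has no real place, since complex conjugation above such a place would lie in $\langle\tau^2\rangle$ and so would fix $K$. Hence $[F:K]$ is even. If localisation above $\fp$ is surjective, reversal at all places above $p$ gives a group of dimension $r-[F:K]$. This is even, so the alternating form need not be degenerate.

(b) The fields $F$ of Theorem \ref{T:A} are CM fields. However, $\tau|_F$ is not complex conjugation, because both of its lifts to $L$ have order four. So $\Phi_I$ is not a $p$-adic CM type, and our Selmer groups are not among those attached to a Katz $p$-adic $L$-function of $F$. \qed
\end{remark}

\end{document}
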